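# Faster Parallel Batch-Dynamic $k$-Clique Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

We give deterministic algorithms that maintain the number of $k$-cliques in an $m$-edge graph under batches of $\Delta$ edge insertions and deletions. They have constant depth when atomic-add is available. The work bounds below are amortized and hold up to a factor $m^\varepsilon$.

Our first result is for triangles, where Dhulipala, Liu, Shun, and Yu obtained $O(\sqrt m)$ work per update. We obtain polynomially less for every $\Delta\ge m^{1/2+\Omega(1)}$, which is exactly the range in which the OMv conjecture permits an improvement. The work per batch is $(\Delta m)^{2/3}$ for $m^{1/2}\le\Delta\le m^{5/7}$, and it meets the static bound $m^{18/13}$ at $\Delta=m$. Our second result maintains 4-cliques with $m^{4/5}$ work per update. The previous bound was $O(m)$, even sequentially.

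Finally, for every $k\ge5$ we beat recounting the cliques around an updated edge with fast matrix multiplication. As $k$ grows, an update costs a fraction $m^{-1/2+2^{-\Omega(k)}}$ of the Nešetřil–Poljak bound for counting $(k-1)$-cliques. A fraction polynomially below $m^{-1/2}$ would beat that bound for online queries about induced subgraphs.

## 1 Introduction

Clique counts are a basic measure of local density in a network, and the networks of interest change constantly. A *batch-dynamic* algorithm receives these changes in batches, processes each batch in parallel, and reports the new count.

Dhulipala, Liu, Shun, and Yu [DLSY21] gave the first such algorithms with nontrivial guarantees. Their main result parallelizes an algorithm of Kara et al. [KNNOZ19]. It maintains the triangle count in $O(\Delta\sqrt m)$ amortized work and $O(\log^* m)$ depth with high probability. They showed that this work is conditionally optimal for combinatorial algorithms, and asked whether constant depth is possible.

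For larger cliques, they gave per-update bounds of $O(m\alpha^{k-4})$, where $\alpha$ is the arboricity, and $m^{2k\omega/(3\omega+3)-O(1)}$, where $\omega$ is the matrix multiplication exponent. Liu et al. [LSYDS22] improved the first bound to $\tilde O(\alpha^{k-2})$, which is $\tilde O(m^{k/2-1})$ in the worst case. For 4-cliques, the best bound in terms of $m$ has remained $O(m)$ [EGST12, HHH22, HHHS26]. Assadi and Shah [AS25], who used matrix multiplication to speed up dynamic 4-cycle counting, raised the possibility that it also helps for 4-cliques.

**Local Recomputation.** There is a stronger benchmark than these published bounds. The $k$-cliques through an edge correspond to the $(k-2)$-cliques in the common neighborhood of its endpoints, and these can be counted statically after each update.

Matrix multiplication counts $k$-cliques in time $n^{\beta_k}$, and in time $m^{\beta_k/2}$ when $k\ge6$ [NP85, EG04, DMVX24]. The recent bound $\omega\le9/4$ [Ope26] and its rectangular extension [Uzn26] give $\beta_k=3k/4+O(1/k)$. We compare our results with this *local recomputation*, using the same multiplication bounds on both sides.

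**Other Related Work.** Several of our ingredients are known.

- We store the graph using the logarithmic method of Bentley and Saxe [BS80].
- Tables of higher-order differences come from incremental view maintenance [Koc10]. Tables indexed by vertex triples appear in [EGST12].
- Delaying updates so that they can be applied by one rectangular product goes back to dynamic matrix inversion [San04, BNS19]. It was brought to subgraph counting in [AS25].
- Lemma 5.2 is an unbalanced form of the degree splitting in [AYZ97, KV20], and Lemma 7.4 is a dynamic form of the splitting in [EG04].

Our main new step is to order the vertices of a clique by the age of their most recently changed edge, and to choose from these ages what to tabulate.

**Summary of Our Contributions.** Theorem 5.1 lowers the work for triangles polynomially whenever $\Delta\ge m^{1/2+\Omega(1)}$. It also achieves constant depth for every $\Delta$, at the price of a factor $m^\varepsilon$ in the work.

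Theorems 6.1 and 7.1 give the exponents in Table 1. In terms of $m$, they improve on [DLSY21] for every $k\ge4$ and every $\Delta$. Theorem 7.2 lowers the exponent further, to $(\beta_{k-1}-1)/2+2^{-\Omega(k)}$. Section 8 shows that $(\beta_{k-1}-1)/2$ is a barrier.

| | $k=4$ | $5$ | $6$ | $7$ | $8$ | $k\ge9$ |
|---|---|---|---|---|---|---|
| [DLSY21], power of $m$ | 1 | 1.5 | 2 | 2.5 | 3 | $6k/13-O(1)$ |
| Local recomputation, power of $m$ | 1 | $18/13$ | $\ge1.5625$ | $\ge2$ | 2.25 | $\beta_{k-2}/2$ |
| **This paper, power of $m$** | **0.8** | **1.167** | **1.55** | **1.923** | **2.244** | $\beta_{k-2}/2-1/16$ |
| Local recomputation, power of $n$ | 2 | 2.25 | 3.125 | 4 | 4.5 | $\beta_{k-2}$ |
| **This paper, power of $n$** | **1.367** | **2.137** | **3.002** | **3.564** | **4.358** | $\beta_{k-2}-1/8$ |
| Barrier, power of $n$ | 1.25 | 2.125 | 3 | 3.5 | $13/3$ | $\beta_{k-1}-1$ |

*Table 1: Exponents of the amortized work per update.*

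Two qualifications apply. First, our space can be as large as $m$ times the work per update, whereas the triangle algorithm of [DLSY21] uses linear space.

Second, Vassilevska Williams and Zamir [VZ26] have refuted the conjecture that the Nešetřil–Poljak exponent is optimal for all $k$ (see the account in [JMN26]). Theorem 7.2 applies to any algebraic static algorithm that is run on sufficiently large groups of vertices. We cannot make an arbitrary static algorithm dynamic, however. For large $k$, local recomputation with the newer algorithms may therefore beat our explicit bounds.

## 2 Preliminaries

Throughout, $k$ is a constant and the graph is initially empty. The current batch has size $\Delta$, and $m$ is the number of edges before the batch plus $\Delta$. An amortized bound means that the total work is at most the sum of the bounds for the individual batches.

We use the model of [DLSY21]: work and depth with concurrent reads and writes, and a unit-cost atomic-add. We write $\hat O(f)$ if the work can be made $O(fm^\varepsilon)$ for any fixed $\varepsilon>0$. For bounds stated in terms of the number of vertices $n$, the factor is $n^\varepsilon$. Constants, including the depth, may depend on $k$ and $\varepsilon$.

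Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. It is symmetric, monotone, convex [LR83], and at least the sum of any two of its arguments. Our numerical bounds use the following result.

**Theorem 2.1** ([Uzn26, Theorem 1.1], extending [Ope26]). *Over the rationals, for $a\ge b\ge c\ge0$,*
$$
\omega(a,b,c)\le F(a,b,c):=
\begin{cases}
a+b, & c\le ab/(a+b),\\[2pt]
\dfrac{(ab+bc+ca)^2}{4abc}, & \text{otherwise.}
\end{cases}
$$

We extend $F$ symmetrically. In particular, $F(a,a,c)=2a$ for $c\le a/2$, and $F(a,a,c)=a+c+a^2/(4c)$ for $c\ge a/2$.

Let $\beta_k$ be the value of $F$ at the *balanced partition* of $k$, whose three integer parts differ by at most one. For $q\ge1$,
$$
\beta_k-\frac{3k}{4}=0,\quad \frac1{4(q+1)},\quad \frac1{4q}
\qquad\text{for } k=3q,\ \ 3q+1,\ \ 3q+2,
$$
respectively. Hence
$$
5/8\le\beta_{k+1}-\beta_k\le5/6\qquad\text{for all }k\ge6. \tag{1}
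$$

The next lemma collects standard primitives. For its last part, compare [PPJA18].

**Lemma 2.2.** *On arrays of polynomial length, sorting, searching, and prefix sums take constant depth and $\hat O(1)$ work per item or query. An integer matrix product with dimensions $m^a,m^b,m^c$ and $O(\log m)$-bit entries takes constant depth and $\hat O(m^{\omega(a,b,c)})$ work.*

*Proof.* Let $B=m^\varepsilon$. Searching and prefix sums use $B$-ary trees of constant height, with atomic-add at each node. Sorting uses constantly many rounds of $B$-way merging, in which each item adds up its ranks in the $B$ runs.

For products, fix a constant-size bilinear algorithm whose exponent is within $\varepsilon$ of $\omega(a,b,c)$, and clear its denominators. Use a Kronecker power of it, of size about $B$, as the recursive step. The recursion has constantly many levels. At each level, the number of scalars is at most a constant times the total number of multiplications. Each scalar is a linear form in $m^{O(\varepsilon)}$ others, which atomic-add evaluates in one step.

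All numbers have $O(\log m)$ bits, and one exact division finishes the product. The coefficient tables depend only on $\lceil\log m\rceil$, and we regard them as precomputed. Rounding $a,b,c$ up to multiples of $\varepsilon$ leaves only finitely many shapes. ∎

Filtering, summing by key, and enumerating products of lists reduce to these primitives. We store tables as sorted arrays. Every step below uses constantly many rounds of these operations, so we analyze only the work.

## 3 Technical Overview

We write the adjacency matrix as a sum of logarithmically many layers. A layer that records $L$ updates changes about once every $L$ updates, so a table built only from old layers can afford to be expensive. Expanding the clique count over the layers gives polylogarithmically many terms. We decide separately for each term what to tabulate.

For triangles, we preprocess the product of the two older layers and query it at the entries of the youngest. For 4-cliques, we use tables on pairs and on triples of vertices.

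For larger cliques, we tabulate the number of ways to complete the $j$ most recently touched vertices. Suppose that the next vertex lies in a layer of length about $\sqrt m$. Its changed edge then acts as a single vertex, so the table costs one $(k-1)$-clique count per $\sqrt m$ updates.

A shorter layer forces more frequent rebuilding. This is compensated if the following vertices also lie in short layers, because the matrices then shrink in every dimension. If no $j$ is compensated, the shortfalls from $\sqrt m$ decay geometrically in the exponent, and the last one is exponentially small in $k$.

## 4 The Layered Update Algorithm

Call the elements of $\{1,\dots,k\}$ *positions*, and call pairs of positions *slots*. Given a symmetric matrix $M_{ab}$ in each slot, define
$$
\Phi=\sum_{x_1,\dots,x_k}\ \prod_{a<b}M_{ab}(x_a,x_b).
$$
If every slot holds the adjacency matrix $A$, then $\Phi$ is $k!$ times the number of $k$-cliques.

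**Data Structures.** Time is divided into epochs. Let $m_0$ be the number of edges at the start of the current epoch. We keep $A$ as the sum of a stack of *layers*.

The bottom layer is the adjacency matrix at the start of the epoch, and its *length* is $m_0$. Every other layer is the net change made by a run of consecutive batches, and its length is their total size. A layer of length $L$ is thus a symmetric $\{-1,0,1\}$-matrix with at most $2L$ nonzeros, and at most $L$ in any row.

The *degree* of a row is its number of nonzeros. Each layer stores its nonzeros in sorted order, and its nonzero rows sorted by degree.

A *type* assigns a layer to each slot. By multilinearity, $k!$ times the clique count is the sum of $\Phi$ over all types. An *object* is a table or number determined by the matrices in some set of slots. Its *length* is the least length among those slots.

**Algorithm 1: Processing a batch.**

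1. Sort the batch and look up its edges in the layers to obtain its net change. This is a new layer of length $\Delta$.
2. If the epoch now has more than $m_0/2$ updates, sum all the layers and start a new epoch.
3. Otherwise, let the new layer absorb the layer below it for as long as that layer is not the bottom one and is at most twice as long. The absorbed layers are found by prefix sums and merged at once.
4. Evaluate $\Phi$ for all types in parallel, and return their sum divided by $k!$. Compute each object when it is first needed, and keep it until one of its layers disappears.

Within an epoch $m=\Theta(m_0)$. All thresholds below are set using $m_0$, which we simply write as $m$.

**Lemma 4.1.** *Let $U(L)=m^{u(\log_m L)}$, where $u\ge0$ is nonincreasing and Lipschitz. Suppose that, for every type, $\Phi$ can be obtained through constantly many objects, each of length $L$ costing $\hat O(L\,U(L))$ work given the earlier ones. Then a batch takes $\hat O(\Delta\,U(\Delta))$ amortized work. The same holds with $U=n^u$ for a constant $u$.*

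*Proof.* Above the bottom layer, each layer is more than twice as long as the next. Hence there are $O(\log m)$ layers and polylogarithmically many types, and higher layers are shorter.

Charge each object to the shortest layer on which it depends. While that layer exists, the layers below it do not change, so it is charged for only polylogarithmically many objects. A layer of length $L$ therefore costs $\hat O(L\,U(L))$, including its construction.

For a layer above the bottom, spread this cost over its updates. An update from a batch of size $\Delta$ lies only in layers of length at least $\Delta$. Each absorption multiplies the length of its layer by at least $3/2$. The update therefore pays $\hat O(U(\Delta))$ in total.

The bottom layer costs $\hat O(m_0\,U(m_0))$. Suppose the preceding epoch began with $m'$ edges. If its last batch had size at least $m'$, then $m_0$ is at most a constant times that size, and we charge that batch. Otherwise $m_0=O(m')$, and we charge the more than $m'/2$ updates of that epoch. The same updates pay for summing the layers in step 2. ∎

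## 5 Parallel Batch-Dynamic Triangle Counting

Define
$$
u(\delta)=
\begin{cases}
1/2, & 0\le\delta\le1/2,\\
(2-\delta)/3, & 1/2\le\delta\le5/7,\\
\bigl(3+6\delta-2\sqrt{9\delta^2-4\delta-1}\bigr)/13, & 5/7\le\delta\le1.
\end{cases}
$$
This function is Lipschitz and is strictly decreasing on $[1/2,1]$, with $u(5/7)=3/7$ and $u(1)=5/13$.

**Theorem 5.1.** *The triangle count can be maintained deterministically in constant depth and $\hat O(\Delta\,m^{u(\delta)})$ amortized work for a batch of size $\Delta=m^\delta$. The batch sizes may vary and need not be known in advance.*

Let $U(L)=m^{u(\log_m L)}$. The algorithm rests on the following oracle.

**Lemma 5.2.** *Let $X$ and $Y$ be layers, with $X$ of length $L$. After $\hat O(L\,U(L))$ work, any entry of $XY$ can be computed in $\hat O(U(L))$ work.*

*Proof.* Write $L=m^\lambda$, $u=u(\lambda)$, and $U=m^u$. Call a vertex *heavy* in a layer if its degree there exceeds $U$.

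If $x$ is not heavy in $X$, or $z$ is not heavy in $Y$, we compute $(XY)(x,z)$ by scanning the short row. This covers all queries when $\lambda\le1/2$.

Otherwise, we tabulate the remaining entries $\sum_yX(x,y)Y(y,z)$. For the vertices $y$ that are not heavy in $Y$, extend each nonzero $X(x,y)$ along row $y$ of $Y$. This takes $\hat O(LU)$ work.

The heavy vertices $y$ contribute one product with dimensions $O(L/U)$, $O(m/U)$, and $O(m/U)$. It remains to check that
$$
F(1-u,\,1-u,\,\lambda-u)\le\lambda+u. \tag{2}
$$

For $\lambda\le5/7$, we have $\lambda-u\le(1-u)/2$. The left side of (2) is then $2-2u=\lambda+u$.

For $\lambda\ge5/7$, we have $\lambda-u\ge(1-u)/2$, and the left side is
$$
1+\lambda-2u+\frac{(1-u)^2}{4(\lambda-u)}.
$$
This equals $\lambda+u$ exactly when $13u^2-(6+12\lambda)u+1+4\lambda=0$, and $u(\lambda)$ is a root of this equation. ∎

*Proof of Theorem 5.1.* A type consists of three layers $Z,X,Y$, with lengths $L_Z\le L_X\le L_Y$. Since the layers are symmetric,
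$$
\Phi=\sum_{x,z}Z(x,z)\,(XY)(x,z).
$$
The oracle for $XY$ is an object of length $L_X$, and it costs $\hat O(L_XU(L_X))$. Given the oracle, $\Phi$ costs $\hat O(L_ZU(L_X))$, which is $\hat O(L_ZU(L_Z))$. Now apply Lemma 4.1. ∎

**Bounds without Atomic-Add.** Replacing each atomic sum by a balanced tree gives depth $O(\log m)$ with the same work, here and in the sections below. Constant depth is then impossible for a deterministic algorithm with polynomial work.

To see this, join a vertex $z$ to $z_1$ and to $c_1,\dots,c_\Delta$, and let $z_0$ be one more vertex. Given bits $b_1,\dots,b_\Delta$, insert the edges $c_iz_{b_i}$ in one batch. The triangle count becomes $\sum_ib_i$. Parity requires depth $\Omega(\log\Delta/\log\log\Delta)$ on a CRCW PRAM with polynomially many processors [BH89].

## 6 Parallel Batch-Dynamic 4-Clique Counting

**Theorem 6.1.** *The 4-clique count can be maintained deterministically in constant depth and $\hat O(m^{4/5})$ amortized work per update. On $n$ vertices, it can also be maintained with $\hat O(n^{(1+\sqrt3)/2})$ amortized work per update.*

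**Blocked Products.** Suppose that we need several products with dimensions $d_i$, $O(m^a)$, $O(m^b)$, in some order, where each $d_i\ge m^p$ and $\sum_id_i=O(L)$. Cutting each $d_i$ into pieces of size $m^p$ gives total work $\hat O(Lm^{\Gamma(p;a,b)})$, where
$$
\Gamma(p;a,b)=F(p,a,b)-p.
$$
We need six values of $\Gamma$, all below $0.8$.

| | $(p;a,b)$ | upper bound on $\Gamma$ |
|---|---|---|
| (a) | $(0.8;\ 0.6,\ 0.6)$ | 0.713 |
| (b) | $(0.412;\ 0.588,\ 0.588)$ | 0.798 |
| (c) | $(0.54;\ 0.62,\ 0.62)$ | 0.798 |
| (d) | $(0.38;\ 0.46,\ 0.62)$ | 0.737 |
| (e) | $(0.388;\ 0.54,\ 0.612)$ | 0.791 |
| (f) | $(0.42;\ 0.6,\ 0.58)$ | 0.798 |

*Proof of Theorem 6.1.* Fix a type, and write $\deg_{ab}(x)$ for the degree of $x$ in $M_{ab}$. We repeatedly use the fact that only $O(m^{1-p})$ vertices have degree above $m^p$ in a layer.

Number the positions so that $\{1,2\}$ is a shortest slot. Then
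$$
\Phi=\sum_{x_1,x_2}M_{12}(x_1,x_2)\,Q(x_1,x_2),\qquad
Q(x_1,x_2)=\sum_{x_3,x_4}M_{13}M_{23}M_{14}M_{24}M_{34},
$$
where we omit the arguments of the matrices. By Lemma 4.1, it suffices to answer queries to $Q$ in $\hat O(m^{0.8})$ work, using objects that cost $\hat O(m^{0.8})$ per unit of length.

Let $L$ be the least length among the five slots of $Q$. By symmetry, it is attained by $\{3,4\}$ or by $\{1,3\}$.

**Case 1: the slot $\{3,4\}$ has length $L$.** If $L\le m^{0.8}$, answer a query by scanning $M_{34}$.

Otherwise, if $\deg_{13}(x_1)$ and $\deg_{14}(x_1)$ are both at most $m^{0.4}$, enumerate the pairs $(x_3,x_4)$ from these two rows. Treat $x_2$ in the same way.

There remain $O(m^{0.6})$ values of $x_1$ and of $x_2$. On these, $Q$ is a matrix product whose inner index runs over the $O(L)$ nonzeros of $M_{34}$. We tabulate it within budget by (a).

**Case 2: the slot $\{1,3\}$ has length $L$.** Call $x_1$ *small* if $\deg_{14}(x_1)\le m^{0.54}$, and *large* otherwise. There are $O(m^{0.46})$ large vertices. Set
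$$
(p,q)=(0.412,\,0.388)\ \text{ for small }x_1,\qquad (p,q)=(0.38,\,0.42)\ \text{ for large }x_1.
$$
In both cases $p+q=0.8$.

*Step 1: an oracle for triples.* Define
$$
R(x_1,x_2,x_3)=\sum_{x_4}M_{14}M_{24}M_{34}.
$$
Let $\{i,4\}$ be the shortest of these three slots, and let $L'$ be its length. We answer queries to $R$ in $\hat O(m^p)$ work.

If $\deg_{j4}(x_j)\le m^p$ for some $j\le3$, scan that row. Tabulate all other triples as follows. For each fixed $x_i$, they form one matrix product with inner dimension $\deg_{i4}(x_i)>m^p$. These inner dimensions sum to $O(L')$, and each of the other two positions has $O(m^{1-p})$ values.

The cost is $\hat O(L'm^{0.8})$. This follows from (b) for small $x_1$, from (c) for large $x_1$ when $i=1$, and from (d) for large $x_1$ when $i\ne1$. The table depends only on the three slots containing position 4, so it has length $L'$.

*Step 2: an oracle for pairs.* We have $Q(x_1,x_2)=\sum_{x_3}M_{13}M_{23}R(x_1,x_2,x_3)$. If $\deg_{13}(x_1)\le m^q$ or $\deg_{23}(x_2)\le m^q$, then $m^q$ queries to $R$ suffice. They cost $\hat O(m^{0.8})$.

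We tabulate $Q$ on the other pairs, in which $x_2$ has $O(m^{1-q})$ values. For each $x_1$ with $\deg_{13}(x_1)>m^q$, we compute $R(x_1,x_2,x_3)$ for all these $x_2$ and all $x_3$ in row $x_1$ of $M_{13}$. This is a product with inner index $x_4$, and the dimensions $\deg_{13}(x_1)$ sum to $O(L)$.

For small $x_1$, the index $x_4$ has at most $m^{0.54}$ values, and (e) applies.

For large $x_1$, call $x_4$ *light* if its degree is at most $m^{0.4}$ in each of $M_{14},M_{24},M_{34}$. The other $O(m^{0.6})$ values of $x_4$ are handled by (f). The contribution of the light values to $R$ is a separate object of length $L'$. We compute it by extending each nonzero of $M_{i4}$ with light $x_4$ by two more neighbors of $x_4$, in $\hat O(L'm^{0.8})$ work. Adding it into the table for $Q$ takes $O(Lm^{0.58})$ lookups.

This proves the first bound.

For the second bound, let $p=q=(1+\sqrt3)/4$ for every $x_1$. Use the thresholds $n^p$ in Case 2 and $n^{2p}$ in Case 1, and bound the range of every position by $n$. No vertex $x_4$ needs to be treated as light. Queries cost $\hat O(n^{2p})$. Every table costs $\hat O(n^{2p})$ per unit of length, because $\Gamma(p;1,1)=1+1/(4p)=2p$. ∎

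## 7 Dynamic $k$-Clique Counting via Fast Matrix Multiplication

We first state the explicit bounds.

**Theorem 7.1.** *The $k$-clique count can be maintained deterministically in constant depth, with the following amortized work per update.*

1. *For $k\ge9$, the work is $\hat O(m^{\beta_{k-2}/2-1/16})$.*
2. *For $k=5,6,7,8$, it is $\hat O(n^{u})$ with $u=2.137,\ 3.002,\ 3.564,\ 4.358$, respectively.*
3. *For $k=5,6,7,8$, it is $\hat O(m^{u})$ with $u=1.167,\ 1.55,\ 1.923,\ 2.244$, respectively.*

For large $k$, we obtain a sharper bound from a more general subroutine. In the *pair-count problem*, we are given sets $\Lambda_1,\dots,\Lambda_K$ and a weight in $\{-1,0,1\}$ for each pair of elements from different sets. For every $(y_1,y_2)\in\Lambda_1\times\Lambda_2$, we must output the sum over $y_3,\dots,y_K$ of the product of all $\binom K2$ weights.

For $K=3$, this is a matrix product. For any $K$, an arithmetic circuit for the total weight of the $K$-cliques yields a circuit for the pair counts with a constant-factor increase in size [BS83].

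**Theorem 7.2.** *Let $K\ge3$ and $r\ge3$, and write $k-1=k_1+\dots+k_K$ with each $k_g\in\{r,r+1\}$. Suppose that pair counts on sets of sizes $N^{k_1},\dots,N^{k_K}$ take $\hat O(N^\gamma)$ work, where $\gamma\ge k_g+k_{g'}$ for all $g\ne g'$. Put*
$$
\rho=\frac{\gamma}{r+1}\ge\frac32,\qquad h=\left\lfloor\frac{r-2}{K}\right\rfloor.
$$
*Then the $k$-clique count can be maintained with*
$$
\hat O\bigl(m^{(\gamma-1+\rho^{-h})/2}\bigr)
$$
*amortized work per update. The depth is that of the subroutine plus a constant. In particular, matrix multiplication gives the exponent $(\beta_{k-1}-1)/2+2^{-\Omega(k)}$ in constant depth.*

With the usual grouping of vertices, the same subroutine counts $(k-1)$-cliques statically in $\hat O(n^\gamma)$ work.

### 7.1 Our Algorithm

We work either in *sparse mode*, with $N=\sqrt m$, or in *dense mode*, with $N=n$. Fix a type.

For each position $a$, choose a shortest slot containing $a$. Let $\ell_a$ be its length, and let $V_a$ be the set of nonzero rows of its matrix. Then $|V_a|\le2\ell_a$, and every nonzero term of $\Phi$ has $x_a\in V_a$. Number the positions so that $\{1,2\}$ is a shortest slot overall and
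$$
\ell_1=\ell_2\le\ell_3\le\dots\le\ell_k.
$$

**Cuts.** For $j=0$ or $2\le j<k$, the *cut at $j$* declares positions $1,\dots,j$ *free* and forms the table
$$
T_j(x_1,\dots,x_j)=\sum_{x_{j+1},\dots,x_k}\ \prod_{a<b,\ b>j}M_{ab}(x_a,x_b).
$$
This table omits every slot between two free positions. It is therefore an object of length $\ell_{j+1}$.

We have $T_0=\Phi$. For $j\ge2$, we obtain $\Phi$ from $T_j$ by enumerating the nonzeros of $M_{12}$ together with $x_a\in V_a$ for $3\le a\le j$. This takes work
$$
\hat O\bigl(\ell_1\,|V_3|\cdots|V_j|\bigr). \tag{3}
$$

**Plans.** The *special slot* of the cut is the chosen shortest slot containing position $j+1$. A *plan* for computing $T_j$ consists of three choices.

- A block size $N^t$ with $1\le N^t\le\ell_{j+1}$.
- A set of *pinned* positions $a>j$ outside the special slot, each with a weight $t_a$ such that $\ell_a\le N^{t_a}$. Positions that are neither pinned nor in the special slot are *ordinary*.
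- A partition of the positions into groups $P_1,\dots,P_K$, such that $P_1$ contains the special slot and $P_1\cup P_2$ contains all free positions.

In sparse mode, we also require that no group has exactly one ordinary position, and that in each group at most half of the ordinary positions are free.

The *weight* $c_g$ of group $P_g$ is its number of ordinary positions plus the weights of its pinned positions. For $P_1$ we also add $t$. Thus the two positions of the special slot together have weight only $t$.

**Lemma 7.3.** *Given a plan, $T_j$ can be computed by $O(\ell_{j+1}/N^t)$ independent pair-count calls on sets of sizes $O(N^{c_1}),\dots,O(N^{c_K})$. The additional work per call is $\hat O(\max_{g\ne g'}N^{c_g+c_{g'}})$. For $K=3$, the total is*
$$
\hat O\bigl(\ell_{j+1}\,N^{\omega(c_1,c_2,c_3)-t}\bigr).
$$

*Proof.* Split the nonzeros of the special matrix into blocks of size $\lceil N^t\rceil$. By linearity, we can replace the special matrix by each block in turn and add the results.

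For each group $P_g$, we build a list $\Lambda_g$ of distinct assignments to its positions. The list must contain the restriction of every nonzero term of $T_j$. We take the Cartesian product of the block (if $g=1$), the sets $V_a$ of the pinned positions, and a list for the ordinary positions.

In dense mode, each ordinary position ranges over all $N$ vertices. In sparse mode, the extra requirement lets us split the ordinary positions of the group into pairs and at most one triple, each containing at most one free position. Every slot inside such a pair or triple occurs in $T_j$.

For a pair, we list the $O(N^2)$ nonzeros of its slot. For a triple $\{a,b,c\}$, we list $O(m^{3/2})=O(N^3)$ candidates in two parts. If $x_b$ has degree at most $\sqrt m$ in $M_{bc}$, extend each nonzero $M_{ab}(x_a,x_b)$ along that row. Combine each of the $O(\sqrt m)$ other values of $x_b$ with every nonzero of $M_{ac}$. In both modes, $|\Lambda_g|=O(N^{c_g})$.

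The weight of a pair in $\Lambda_g\times\Lambda_{g'}$ is the product of the factors of $T_j$ that join the two groups. The factors inside a group are multiplied into its weights toward one other group. The product of all the weights on $(y_1,\dots,y_K)$ is then exactly the corresponding term of $T_j$.

The free coordinates are determined by $(y_1,y_2)$. Summing the pair counts according to these coordinates gives $T_j$. ∎

### 7.2 Analysis for Large $k$

*Proof of Theorem 7.2.* Work in sparse mode. Define the *shortfall* of position $a$ as
$$
e_a=\max\{0,\ 1-\log_N\ell_a\}.
$$
Then $1\ge e_1=e_2\ge e_3\ge\dots\ge0$.

We only use cuts with $j\le hK\le r-2$. Group $P_1$ receives the special slot and $k_1-1$ other positions. Every other group $P_g$ receives $k_g$ positions, at most one of them pinned.

Each group then has at least $r-1\ge2$ ordinary positions. Since $j\le2\lfloor(r-1)/2\rfloor$, the free positions can be placed in $P_1\cup P_2$ as sparse mode requires. We choose the cut in one of three ways.

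**Case 1: $e_{hK+1}=0$.** Take the least $j$ with $e_{j+1}=0$. Note that $j\ne1$, because $e_1=e_2$. Use block size $N$ and no pinned positions. The group weights are $k_1,\dots,k_K$, so $T_j$ costs $\hat O(\ell_{j+1}N^{\gamma-1})$.

**Case 2: $e_{hK+1}>0$, and $e_{iK+1}\le\rho\,e_{(i+1)K+1}$ for some $0\le i<h$.** Take $j=iK$, and write $e=e_{j+K+1}>0$. Use block size $\ell_{j+1}=N^{1-e_{j+1}}$.

At least $K-1$ of the positions $j+2,\dots,j+K+1$ lie outside the special slot. Pin one of them, with weight $1-e$, in each of $P_2,\dots,P_K$. Since $e_{j+1}\ge e$, every group has weight
$$
c_g\le k_g-e\le k_g\Bigl(1-\frac e{r+1}\Bigr).
$$
We can therefore run the subroutine with $N^{1-e/(r+1)}$ in place of $N$. The work is
$$
\hat O\bigl(N^{\gamma-\rho e}\bigr)
=\hat O\bigl(\ell_{j+1}N^{\gamma-1+e_{j+1}-\rho e}\bigr),
$$
which is $\hat O(\ell_{j+1}N^{\gamma-1})$ because $e_{j+1}\le\rho e$.

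**Case 3: neither case applies.** Then $0<e_{hK+1}\le\rho^{-h}e_1\le\rho^{-h}$. Take $j=hK$, block size $\ell_{j+1}$, and no pinned positions. The work is $\hat O(N^\gamma)$, which is $\hat O(\ell_{j+1}N^{\gamma-1+\rho^{-h}})$.

In all three cases, every free position has positive shortfall, and hence $|V_a|\le2N$. Since $j\le r-2\le\gamma-1$, the cost (3) is $\hat O(\ell_1N^{\gamma-1})$. Lemma 4.1 now gives the bound.

For the last assertion, take $K=3$, the balanced partition of $k-1$, and $\gamma=\beta_{k-1}$. Then $h=k/9-O(1)$. ∎

### 7.3 Analysis for Explicit Values of $k$

Here we take $K=3$ and use a simpler rule, with parameters $j$ and $t$.

- If $\ell_{j+1}\ge N^t$, cut at $j$, with block size $N^t$ and no pinned positions. We call this the *table plan*.
- Otherwise, cut at $0$ with block size $1$, and pin positions $3,\dots,j+1$ with weight $t$. We call this the *direct plan*.

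*Proof of Theorem 7.1, parts 1 and 2.* For $k\ge9$, use sparse mode with $j=2$ and $t=4/5$. The cost (3) is $\hat O(\ell_1)$.

For the table plan, let $k_1\ge k_2\ge k_3$ be the balanced partition of $k-1$, and use the weights $(k_1-1+t,\,k_2,\,k_3)$. Every group has at least two ordinary positions. We place at most one ordinary free position in each of $P_1$ and $P_2$, so the plan is valid. The triple $(k_1-1,k_2,k_3)$ is the balanced partition of $k-2$. By Lemma 7.3, convexity, and (1), the exponent of $N$ per unit of length is at most
$$
\tfrac15\beta_{k-2}+\tfrac45\beta_{k-1}-\tfrac45\le\beta_{k-2}-\tfrac2{15}.
$$

For the direct plan, divide positions $3,\dots,k$ according to the balanced partition of $k-2\ge7$. Put the pinned position in a largest group. Again every group has at least two ordinary positions. The exponent is at most
$$
\tfrac15\beta_{k-3}+\tfrac45\beta_{k-2}\le\beta_{k-2}-\tfrac18.
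$$
Since $N=\sqrt m$, Lemma 4.1 gives part 1.

For $5\le k\le8$, use dense mode with the following parameters. The exponent of the table plan is at most $F(c_1,c_2,c_3)-t$, and that of the direct plan is at most $F(c_1,c_2,c_3)$. The values shown are rounded up.

| $k$ | $j$ | $t$ | table weights | exponent | direct weights | exponent |
|---|---|---|---|---|---|---|
| 5 | 2 | 0.83 | $(1+t,1,1)$ | 2.137 | $(t,1,1)$ | 2.132 |
| 6 | 2 | 0.86 | $(1+t,2,1)$ | 3.002 | $(1+t,1,1)$ | 2.995 |
| 7 | 3 | 0.775 | $(1+t,2,2)$ | 3.564 | $(1+t,1+t,1)$ | 3.563 |
| 8 | 2 | 0.8 | $(2+t,2,2)$ | 4.358 | $(1+t,2,2)$ | 4.356 |

In each table plan, $P_1$ and $P_2$ together have at least $j$ ordinary positions, so they can hold the free ones. The cost (3) is $\hat O(\ell_1n)$. Lemma 4.1 gives part 2. ∎

To obtain part 3, we convert bounds in terms of $n$ into bounds in terms of $m$.

**Lemma 7.4.** *Suppose that $k$-cliques and $(k-1)$-cliques can be maintained in constant depth with $\hat O(n^u)$ and $\hat O(n^v)$ amortized work per update, where $1\le v\le u\le v+1$. Then $k$-cliques can be maintained in constant depth with $\hat O(m^{uv/(u+v-1)})$ amortized work per update.*

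*Proof.* Use epochs as in Section 4, and begin each one by inserting the current edges into empty structures. An epoch then has $O(m)$ updates. Put
$$
\theta=m^{(u-1)/(u+v-1)}\le\sqrt m.
$$

A vertex is *light* until it has had more than $\theta$ distinct neighbors during the epoch, after which it is *heavy*. There are $O(m/\theta)$ heavy vertices. We maintain the $k$-cliques among them in one structure. This structure receives $O(m)$ updates, each costing $\hat O((m/\theta)^u)$.

For each light vertex $w$, let $G_w$ be the subgraph induced by those current neighbors of $w$ that are heavy or have a larger identifier. We maintain the number of $(k-1)$-cliques in $G_w$. Every $k$-clique containing a light vertex is counted exactly once, at its light vertex of least identifier.

The structure for $G_w$ has room for all the neighbors that $w$ has had so far, and it is rebuilt when this capacity doubles. It is discarded when $w$ becomes heavy.

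Let $d_w\le\theta$ be the number of neighbors that $w$ acquires while it is light. Then $\sum_wd_w=O(m)$, and each update to $G_w$ costs $\hat O(d_w^v)$. The structure for $G_w$ receives:

- $O(m)$ updates from edges between its vertices;
- $O(d_w^2)=O(m)$ updates from rebuilding and from neighbors that become heavy;
- $O(d_w)$ updates for each update incident to $w$.

The work of all these structures in an epoch is therefore
$$
\hat O\Bigl(m\sum_wd_w^v+m\theta^{v+1}\Bigr)=\hat O\bigl(m^2\theta^{v-1}\bigr).
$$
To find these updates, sort the edge list after each batch, test each update against every light vertex, and scan the neighbors of $w$ whenever a vertex enters or leaves $G_w$. This fits within the same bound. All the structures are updated in parallel.

Finally, $(m/\theta)^u=m\theta^{v-1}=m^{uv/(u+v-1)}$. ∎

Part 3 of Theorem 7.1 follows by applying Lemma 7.4 to consecutive terms of the sequence $1.367,\ 2.137,\ 3.002,\ 3.564,\ 4.358$. The first term comes from Theorem 6.1.

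## 8 Limits on the Work per Update

The following reduction generalizes the standard one for triangles [HKNS15].

**Proposition 8.1.** *Fix $\delta\le1/2$. Suppose that $k$-cliques can be maintained with $O(m^u)$ amortized work per update on batches of size $\Theta(m^\delta)$. Then, given an $n$-vertex graph $H$, one can answer $n$ online queries in total time $O(n^{2u+2})$. Here a query is a vertex set $S$, and its answer is the number of $(k-1)$-cliques in $H[S]$.*

*Proof.* Insert $H$ together with a disjoint matching of $n^2$ edges, so that $m=\Theta(n^2)$. For a query $S$, join a new vertex to $S$, record the increase in the count, and delete the new edges. Pad the batches with redundant updates. Each query uses $O(n)$ updates, because $m^\delta=O(n)$. There are $O(n^2)$ updates in total. ∎

For $k=3$ and bipartite $H$, these queries solve online vector-matrix-vector multiplication. The OMv conjecture [HKNS15] therefore forces $u\ge1/2$. Together with Theorem 5.1, this gives the following.

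**Corollary 8.2.** *Assume the OMv conjecture, and fix $\delta\in[0,1]$. Triangles can be maintained with $m^{1/2-\Omega(1)}$ amortized work per update on batches of size $m^\delta$ if and only if $\delta>1/2$.*

For general $k$, an exponent $u<(\gamma-1)/2$ would answer the queries in average time polynomially below $n^\gamma$. This is the cost of answering each query from scratch with the subroutine of Theorem 7.2. That theorem is thus within $\rho^{-h}/2$ of this barrier. For $k=4$ and matrix multiplication, the barrier corresponds to the OMv3 hypothesis of [GVW20]. We do not conjecture that $\beta_{k-1}$ is the true query exponent for all $k$.

## 9 Conclusion

We have identified, under the OMv conjecture, the batch size at which triangle updates become polynomially cheaper than $\sqrt m$. We have also broken the linear bound for 4-cliques, and improved on local recomputation by matrix multiplication for every larger $k$.

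Three gaps remain. First, we do not reach the exponent $(\beta_{k-1}-1)/2$ exactly for any $k\ge4$. The gap is exponentially small in $k$, but for $k=4$ it is the interval from $5/8$ to $4/5$.

Second, we have no matching lower bound for triangles when $\Delta>\sqrt m$. The bottleneck there is a thin matrix product involving a sparse matrix, and the methods of Alman and Vassilevska Williams [AV26] may improve it.

Third, it is open whether the saving of $\sqrt m$ can be obtained from every static algorithm, without grouping vertices.

## References

- **[AS25]** S. Assadi, V. Shah. An improved fully dynamic algorithm for counting 4-cycles in general graphs using fast matrix multiplication. PODS 2025; arXiv:2504.10748.
- **[AV26]** J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
- **[AYZ97]** N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.
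- **[BH89]** P. Beame, J. Håstad. Optimal bounds for decision problems on the CRCW PRAM. J. ACM, 1989.
- **[BNS19]** J. van den Brand, D. Nanongkai, T. Saranurak. Dynamic matrix inverse: improved algorithms and matching conditional lower bounds. FOCS 2019.
- **[BS80]** J. Bentley, J. Saxe. Decomposable searching problems I. J. Algorithms, 1980.
- **[BS83]** W. Baur, V. Strassen. The complexity of partial derivatives. Theoret. Comput. Sci., 1983.
- **[DLSY21]** L. Dhulipala, Q. C. Liu, J. Shun, S. Yu. Parallel batch-dynamic $k$-clique counting. APOCS 2021; arXiv:2003.13585.
- **[DMVX24]** M. Dalirrooyfard, S. Mathialagan, V. Vassilevska Williams, Y. Xu. Towards optimal output-sensitive clique listing. STOC 2024.
- **[EG04]** F. Eisenbrand, F. Grandoni. On the complexity of fixed parameter clique and dominating set. Theoret. Comput. Sci., 2004.
- **[EGST12]** D. Eppstein, M. Goodrich, D. Strash, L. Trott. Extended dynamic subgraph statistics using $h$-index parameterized data structures. Theoret. Comput. Sci., 2012.
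- **[GVW20]** M. Probst Gutenberg, V. Vassilevska Williams, N. Wein. New algorithms and hardness for incremental single-source shortest paths in directed graphs. STOC 2020.
- **[HHH22]** K. Hanauer, M. Henzinger, Q. C. Hua. Fully dynamic four-vertex subgraph counting. SAND 2022.
- **[HHHS26]** K. Hanauer, S. Heck, M. Henzinger, L. Sidl. Fully dynamic triangle and 4-vertex subgraph counting: from theory to practice and back again. arXiv:2610.29776.
- **[HKNS15]** M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
- **[JMN26]** A. Jabal Ameli, N. Mohrin, J. Nederlof. Counting 6-cliques in $O(n^{5.97})$ time and $O(\log n)$ space. arXiv:2611.24750.
- **[KNNOZ19]** A. Kara, H. Ngo, M. Nikolic, D. Olteanu, H. Zhang. Counting triangles under updates in worst-case optimal time. ICDT 2019.
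- **[Koc10]** C. Koch. Incremental query evaluation in a ring of databases. PODS 2010.
- **[KV20]** T. Kopelowitz, V. Vassilevska Williams. Towards optimal set-disjointness and set-intersection data structures. ICALP 2020.
- **[LR83]** G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. Theoret. Comput. Sci., 1983.
- **[LSYDS22]** Q. C. Liu, J. Shi, S. Yu, L. Dhulipala, J. Shun. Parallel batch-dynamic algorithms for $k$-core decomposition and related graph problems. SPAA 2022.
- **[NP85]** J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. Comment. Math. Univ. Carolin., 1985.
- **[Ope26]** OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
- **[PPJA18]** O. Parekh, C. Phillips, C. James, J. Aimone. Constant-depth and subcubic-size threshold circuits for matrix multiplication. SPAA 2018.
- **[San04]** P. Sankowski. Dynamic transitive closure via dynamic matrix inverse. FOCS 2004.
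- **[Uzn26]** P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494.
- **[VZ26]** V. Vassilevska Williams, O. Zamir. arXiv preprint, 2026, as cited in [JMN26].
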